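\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\td}{\bar d}
\newcommand{\hw}{\hat w}

\title{Dynamic Probabilistic Tree Embeddings\\ without Dynamic Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Forster, Goranci, and Henzinger [SODA '21] on fully dynamic probabilistic tree embeddings. For every integer $i\ge 2$, and against an oblivious adversary, we maintain a rooted tree embedding of height $O(i\log(nW))$ and expected stretch $(O(\log n))^{2i-1}(O(\log(nW)))^{i-1}$ of a graph with $n$ nodes, at most $m$ edges, and weights in $[1,W]$. With high probability the amortized update time is $m^{1/i+o(1)}(O(\log(nW)))^{3i-2}$. This is the original trade-off, with the exponent $4i-3$ in the update time replaced by $3i-2$.

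The original proof maintains a hierarchy of low-diameter decompositions on top of an almost-linear-time algorithm for decremental approximate shortest paths. Ours needs neither. It computes a static hierarchy, lists the nodes in a fixed order, and answers an update by cutting this list in a few places. The resulting intervals are contracted, and the contracted graph is sparsified by a spanner that is read off a random permutation. The only theorem we import is the static tree embedding, which the original proof uses as well.
\end{abstract}

\section{Introduction}

Many problems about distances in graphs become easy when the graph is a tree. A \emph{probabilistic tree embedding} exploits this by replacing a graph with a random tree in which no distance shrinks and every distance grows, in expectation, by at most a small factor called the \emph{stretch}. The notion goes back to Bartal~\cite{Bartal96}. Fakcharoenphol, Rao, and Talwar~\cite{FRT04} obtained the optimal stretch $O(\log n)$, and such a tree can be sampled in nearly linear time~\cite{MS09,BGS17}.

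Forster, Goranci, and Henzinger~\cite{FGH21} showed how to maintain an embedding under edge insertions and deletions. For every integer $i\ge2$, their main theorem gives height $i\cdot O(\log(nW))$, expected stretch $(O(\log n))^{2i-1}(O(\log(nW)))^{i-1}$, and, with high probability, amortized update time $m^{1/i+o(1)}(O(\log(nW)))^{4i-3}$. Their proof starts from the hopset-based decremental shortest paths algorithm of Henzinger, Krinninger, and Nanongkai~\cite{HKN18}. On top of it they build a decremental low-diameter decomposition, which requires a ball-growing process facing two adversaries and a scheme for re-sampling cluster centers. A cascade of these decompositions gives a decremental embedding, which is then made fully dynamic by bootstrapping.

We prove the same theorem (Theorem~\ref{thm:main}) without maintaining any weighted distance and without repairing any cluster. Apart from one static embedding routine, our algorithm uses only Dijkstra's algorithm and binary search trees.

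\paragraph{Technical contribution.}
Let $L\approx\log(nW)$. We work in phases of $k$ updates and reduce the problem to the same problem on a graph with roughly $k$ edges. The proof has three steps.

(1) At the start of a phase we compute Bartal's hierarchy of clusters, together with a shortest path tree for each cluster. Deleting an edge breaks at most $L$ of these trees, and the pieces still have small diameter. If the nodes are listed in a suitable depth-first order, the damage is isolated by cutting the list in $O(L)$ places. Each interval between two cuts comes with a tree inherited from the hierarchy, so it remains to embed the graph in which the intervals are contracted.

(2) The contracted graph has few non-isolated nodes but many edges, and its nodes split over time. To sparsify it, we order the \emph{original} nodes at random and let each interval point towards the first node within $r$ hops, for each $r\le O(\log m)$. The analysis uses one fact: a chain of sets has only logarithmically many distinct minima. Applied to a ball that shrinks over time, it bounds the size and the running time. Applied to growing balls around the two ends of an edge, it bounds the stretch.

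(3) We apply this reduction $i-1$ times and embed the last graph from scratch after every update. Each reduction loses a factor $O(L\log m)$ in step (1) and a factor $O(\log m)$ in step (2).

\subsection*{Related Work}

The phases and the sequence of sizes $m^{1-j/i}$ are taken from~\cite{FGH21}, whose decomposition builds on the work of Chechik and Zhang~\cite{CZ20} on average stretch. The plan of alternating contraction with a spanner that tolerates vertex splits is due to Chen, Kyng, Liu, Peng, Probst Gutenberg, and Sachdeva~\cite{CKLPPS22}. It builds on Madry's $j$-trees~\cite{Madry10} and on their dynamic version~\cite{CGHPS20}, in which the endpoints of updated edges are moved to a small core. The plan was used for distances by Kyng, Meierhans, and Probst Gutenberg~\cite{KMP24}, simplified by Kyng, Meierhans, and Z\"ocklein~\cite{KMZ24}, and used for cuts in~\cite{GHKMZ26}. The distance algorithms in this line handle adaptive adversaries. They rely on low-stretch spanning trees and on spanners built from expanders or from recursive distance oracles, and their stretch is subpolynomial rather than polylogarithmic. Our contribution is to realize both halves of the plan by elementary means, cheaply enough to match~\cite{FGH21}.

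The ball growing in Section~\ref{sec:balls} is Bartal's~\cite{Bartal96}. The labels in our spanner are Cohen's least-element lists~\cite{Cohen97}, and the spanner is a relative of the random-shift spanners of~\cite{MPVX15,EN19}. Random priorities limit the changes to a decremental spanner in~\cite{BKS12,FG19}, and keeping each spanner edge until it is deleted is an idea from~\cite{BSS22}. Charging a split to its smaller side goes back to Even and Shiloach~\cite{ES81}.

\section{Preliminaries}

\paragraph{Basic Terminology.}
The input is an undirected graph on $n\ge2$ nodes with weights $w(e)\in[1,W]$ and at most $m=O(n^2)$ edges, where $m\ge4$. Logarithms are to base $2$. We fix
\[
L=\lceil\log(nW)\rceil+1\qquad\text{and}\qquad\Delta=2^L .
\]
The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $m$ only. \emph{With high probability} (whp) means with probability at least $1-n^{-a}$ for any given constant $a$. Arithmetic on weights and drawing a random number take constant time.

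All graphs that we build are loopless multigraphs with at most $m$ edges and weights in $[1,\Delta]$. Isolated nodes are represented implicitly and cost nothing. We write $d_G$ for the distance in $G$, and we define the \emph{truncated distance} $\td_G(u,v)$ as $\min\{d_G(u,v),\Delta\}$ if $u$ and $v$ are connected and as $\infty$ otherwise. It satisfies the triangle inequality, and it equals $d_G$ for the input graph. Truncation lets us use the same $L$ for all graphs.

\paragraph{Dynamic Algorithms.}
The graph starts empty and undergoes a sequence of edge insertions and deletions that is fixed in advance by an oblivious adversary. An algorithm has amortized update time $\tau$ if, for every $t$, it spends time at most $t\tau$ on the first $t$ updates. It must report all changes to its output.

\paragraph{Dynamic Tree Embeddings.}
A \emph{tree embedding} of $G$ is a weighted forest $T$ that contains the nodes of $G$ and satisfies $d_T(u,v)\ge\td_G(u,v)$ for all nodes $u,v$ of $G$. All our forests are rooted, and their \emph{height} is the largest number of edges on a root-to-leaf path. A random embedding has \emph{expected stretch} $s$ if $\Ex[d_T(u,v)]\le s\cdot d_G(u,v)$ for all $u,v$. By the triangle inequality it suffices to show $\Ex[d_T(u,v)]\le s\cdot w(e)$ for every edge $e=(u,v)$. A dynamic embedding must meet this bound after every update. We use the following static result, applied to each connected component.

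\begin{theorem}[\cite{FRT04,MS09,BGS17}]\label{thm:static}
Given a graph with $M\le m$ edges and weights in $[1,\Delta]$, one can sample a rooted tree embedding of height $O(\log(m\Delta))=O(L)$ and expected stretch $O(\log m)$ in expected time $\tilde O(ML)$.
\end{theorem}

\paragraph{Two Probabilistic Facts.}
Both of the following facts are standard.

\begin{lemma}\label{lem:records}
Fix a chain of non-empty subsets of a set $U$, and order $U$ uniformly at random. The number $Z$ of distinct minima of the sets in the chain satisfies $\Ex[Z]\le\log(|U|+1)$ and $\Pr[Z\ge z]\le(|U|+1)2^{-z}$.
\end{lemma}

\begin{proof}
List $U$ so that every set of the chain is a prefix. Each minimum is smaller than all elements listed before it. The $j$-th element has this property with probability $1/j$, and these events are independent. Hence $\Ex[2^Z]\le\prod_{j\le|U|}(1+1/j)=|U|+1$. Now apply Jensen's and Markov's inequalities.
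\end{proof}

\begin{lemma}\label{lem:attempts}
Suppose that each of a sequence of independent tasks is attempted until it succeeds, and that every attempt succeeds with probability at least $1/2$ given the earlier ones. Then whp, for all $q$ simultaneously, the first $q$ tasks take $O(q\log n)$ attempts.
\end{lemma}

\begin{proof}
The number $Y$ of attempts for one task satisfies $\Ex[(3/2)^Y]\le\sum_{y\ge1}(3/4)^y=3$. So the first $q$ tasks take more than $cq\log n$ attempts with probability at most $3^q(2/3)^{cq\log n}$, which is at most $n^{-(a+1)q}$ for a large enough constant $c$. Sum over $q$.
\end{proof}

\section{Contraction and Sparsification}

In this section we consider one \emph{phase} of $k$ updates to a graph $G$ that always has at most $M$ edges, where $k\le M\le m$. Edges present at the start of the phase are \emph{old}, and edges inserted (or re-inserted) later are \emph{new}. An edge \emph{survives} as long as it has not been deleted. We first build a static hierarchy, then use it to contract $G$, and finally show how to sparsify a contracted graph.

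\subsection{Analysis of a Static Ball-Growing Process}\label{sec:balls}

At the start of the phase we partition the at most $2M$ non-isolated nodes into \emph{clusters} on each of the levels $\ell=L,\dots,0$. Every cluster $C$ has a \emph{center} and a spanning tree $F_C$ of $G[C]$ rooted at that center.

The clusters of level $L$ are the connected components, with arbitrary centers and spanning trees. For $1\le\ell<L$, put $D=2^{\ell-1}$, $q=1/(2m+1)$, and $\lambda=\ln(2m+1)/D$, so that $e^{-\lambda D}=q$. We divide each cluster of level $\ell+1$ into its \emph{children} by repeating the following steps until none of its nodes remain:
\begin{enumerate}
\item Pick a remaining node as center, and sample $\rho\in[0,D)$ with density $\lambda e^{-\lambda\rho}/(1-q)$.
\item In the subgraph induced by the remaining nodes, compute the ball $C$ of radius $\rho$ around the center and its shortest path tree $F_C$. Make $C$ a cluster of level $\ell$ and remove it.
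\end{enumerate}
Since weights are at least $1$, the clusters of level $1$ are singletons $\{v\}$. The only child of $\{v\}$ is the node $v$ itself, which we regard as a cluster of level $0$ with center $v$. Clusters on different levels are distinct objects even if they are equal as sets. Dijkstra's algorithm scans only edges incident to the ball that is being removed, so the construction takes time $\tilde O(ML)$.

For a cluster $C$ of level $\ell<L$, the tree $F_C$ has diameter at most $2^\ell$. Together with the truncation at $2^L$, this gives, throughout the phase and for every cluster $C$ of every level $\ell$,
\begin{equation}\label{eq:diam}
\td_G(x,y)\le2^\ell\quad\text{whenever $x$ and $y$ are connected by surviving edges of $F_C$.}
\end{equation}

For an edge $e$, let $\ell(e)$ be the least $\ell\ge1$ such that $2^\ell\ge w(e)$ and, if $e$ is old, both endpoints of $e$ lie in one cluster of level $\ell$. The \emph{rounded weight} of $e$ is $\hw(e)=2^{\ell(e)}\in[w(e),\Delta]$.

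\begin{lemma}\label{lem:round}
Every edge $e$ satisfies $\Ex[\hw(e)]=O(L\log m)\cdot w(e)$.
\end{lemma}

\begin{proof}
Suppose that $e$ is old and lies inside a cluster of level $\ell+1$, where $1\le\ell<L$. Consider a step on level $\ell$ before which both endpoints remain, and let $x$ be the distance from the center to the nearer one. The ball takes at least one endpoint if and only if $\rho\ge x$. It takes exactly one only if $x\le\rho<x+w(e)$. This is impossible if $x\ge D$, and otherwise it has probability at most
\[
w(e)\,\frac{\lambda e^{-\lambda x}}{1-q}=\lambda w(e)\Bigl(\Pr[\rho\ge x]+\frac{q}{1-q}\Bigr)=\lambda w(e)\Bigl(\Pr[\rho\ge x]+\frac1{2m}\Bigr).
\]
There are at most $2m$ steps, and only one of them is the first to take an endpoint. Summing over the steps, the endpoints are separated on level $\ell$ with probability at most $2\lambda w(e)$.

For any edge, either $\hw(e)\le2w(e)$, or $e$ is old and its endpoints get separated on level $\ell(e)-1$. Therefore
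\[
\Ex[\hw(e)]\le2w(e)+\sum_{\ell=1}^{L-1}2^{\ell+1}\cdot\frac{2\ln(2m+1)}{2^{\ell-1}}\,w(e)=O(L\log m)\cdot w(e).\qedhere
\]
\end{proof}

\subsection{Dynamic Contraction}\label{sec:contraction}

Sort the children of each cluster $C$ by the position of their centers in a preorder traversal of $F_C$, and list the nodes of $G$ in the resulting left-to-right order. Every cluster is an interval of this list. For an edge $f$ of $F_C$, let $I(C,f)$ be the union of those children of $C$ whose centers lie below $f$ in $F_C$. This is also an interval, possibly empty. All these intervals can be computed in time $\tilde O(ML)$.

During the phase we \emph{mark} clusters and \emph{cut} the list between consecutive nodes. Whenever a cluster is marked, we cut at both of its ends. Initially the clusters of level $L$ are marked. When an edge $e=(u,v)$ is inserted or deleted, we do the following:
\begin{enumerate}
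\item Mark every cluster of level at least $1$ that contains $u$ or $v$.
\item If $e$ is deleted, cut at both ends of $I(C,e)$ for every cluster $C$ with $e\in F_C$.
\end{enumerate}
An update thus makes at most $6L$ cuts. A node that was isolated at the start of the phase is ignored until an update first touches it. At that moment we append it to the list as a component of its own, with a singleton cluster on every level.

The maximal uncut intervals are called \emph{classes}. Each class has a \emph{name}, drawn from a fixed supply of $4m$ symbols, and $[v]$ denotes the name of the class of $v$. When a class is split, the longer part keeps the name and the shorter part gets a fresh one, with ties broken arbitrarily. Hence each node is renamed at most $\log(2m)$ times. We identify a name with the class that currently bears it.

A \emph{block} is an unmarked cluster whose parent is marked. The ancestors of a marked cluster are marked, so the blocks partition the list.

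\begin{lemma}\label{lem:classes}
Every class $X$ is a union of blocks that have a common parent $C$, and the centers of these blocks are connected by surviving edges of $F_C$.
\end{lemma}

\begin{proof}
Every cut is at an end of a marked cluster or of a child of a marked cluster, so no cut lies strictly inside a block. All nodes of $X$ lie in the same marked clusters, and the lowest of these, $C$, is the parent of each of their blocks. For every deleted edge $f$ of $F_C$, the class $X$ is contained in $I(C,f)$ or disjoint from it. So the centers of its blocks lie on the same side of $f$, and the paths between them in $F_C$ avoid $f$.
\end{proof}

We define the \emph{level} of $X$ to be the level of $C$. The algorithm maintains a forest $A$ that consists of the unmarked clusters, with their parent-child relation, and one root for each name. The children of a root are the blocks of its class. An edge from a node of level $\ell$ to a child has length $2^\ell$. Ignored nodes and unused names are isolated in $A$. The forest has height at most $L$, and
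\begin{equation}\label{eq:depth}
\text{a node of $G$ is within distance $2\cdot2^\ell$ in $A$ of each ancestor of level at most $\ell$.}
\end{equation}
A cluster changes its parent in $A$ only when its parent in the hierarchy gets marked or when it is a block whose nodes are renamed. So the classes and $A$ can be maintained in total time $\tilde O(ML)$.

The \emph{contracted graph} $\hat G$ has the names as its nodes. For each current edge $e=(u,v)$ of $G$ with $[u]\ne[v]$, it has an edge $([u],[v])$ of weight $\hw(e)$. The next lemma shows that an embedding of any subgraph of $\hat G$ can be placed on top of $A$.

\begin{lemma}\label{lem:glue}
Let $H$ be a subgraph of $\hat G$ containing all names, and let $T'$ be a rooted tree embedding of $H$. Let $T=A\cup5T'$ be obtained by multiplying all lengths in $T'$ by $5$ and hanging each tree of $A$ from its name in $T'$. Then $T$ is a rooted tree embedding of $G$ whose height exceeds that of $T'$ by at most $L$, and every current edge $e=(u,v)$ of $G$ satisfies
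\[
d_T(u,v)\le4\hw(e)+5\,d_{T'}([u],[v]).
\]
\end{lemma}

\begin{proof}
Clearly $T$ is a rooted forest of the stated height. Consider an edge $e=(u,v)$. If $e$ is old and the cluster of level $\ell(e)$ containing it is unmarked, then this cluster is a common ancestor of $u$ and $v$ in $A$. Thus $[u]=[v]$, and $d_T(u,v)\le4\hw(e)$ by~\eqref{eq:depth}. In all other cases, $u$ and $v$ each lie in a marked cluster of level at most $\ell(e)$; for a new edge, these are $\{u\}$ and $\{v\}$. Then $[u]$ and $[v]$ have level at most $\ell(e)$, and~\eqref{eq:depth} gives
\begin{equation}\label{eq:edge}
d_A(u,[u])+d_A(v,[v])\le4\hw(e).
\end{equation}
This proves the upper bound. It also shows that~\eqref{eq:edge} holds for every edge of $\hat G$.

It remains to show that $T$ does not shrink distances. Let $\varphi$ map each unmarked cluster to its center, and each class to the center of one of its blocks. Consider an edge of $A$ from a node of level $\ell$ to a child. The images of its ends are connected by surviving edges of $F_C$ for some cluster $C$ of level $\ell$. If the upper end is a class, this is Lemma~\ref{lem:classes}. If it is an unmarked cluster $C$, it holds because no edge of $F_C$ has been deleted. By~\eqref{eq:diam} and the triangle inequality,
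\[
\td_G(\varphi(x),\varphi(y))\le d_A(x,y)\quad\text{for all nodes $x,y$ in the same tree of $A$.}
\]
Since $\varphi(v)=v$ for the nodes of $G$, this settles pairs in the same class. Combined with~\eqref{eq:edge}, it also shows that $\td_G(\varphi([u]),\varphi([v]))\le4\hw(e)+w(e)\le5\hw(e)$ for each edge of $H$ arising from $e=(u,v)$. Summing along paths in $H$, and recalling that finite values of $\td_G$ are at most $\Delta$, we get $\td_G(\varphi(X),\varphi(Y))\le5\,\td_H(X,Y)\le5\,d_{T'}(X,Y)$ for all classes $X,Y$. So nodes $u$ and $v$ in different classes satisfy
\[
d_T(u,v)=d_A(u,[u])+5\,d_{T'}([u],[v])+d_A([v],v)\ge\td_G(u,v).
\]
Finally, ignored nodes are isolated in both $G$ and $T$.
\end{proof}

\subsection{Decremental Spanner under Vertex Splits}\label{sec:spanner}

Consider an unweighted multigraph $(V,E)$ with $|V|\le2M$ and $|E|\le M$, whose nodes are partitioned into named classes. It undergoes a fixed sequence of edge deletions and splits of a class into two, where the smaller part gets a fresh name. An edge is \emph{crossing} if its endpoints lie in different classes. We measure \emph{hops} in the graph whose nodes are the classes and whose edges are the surviving crossing edges. Put $R=\lceil3\log(3m)\rceil$.

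The algorithm orders $V$ and, independently, $E$ uniformly at random. For a class $X$ and $0\le r\le R$, let $B_r(X)\subseteq V$ be the union of the classes within $r$ hops of $X$, and call $c_r(X)=\min B_r(X)$ a \emph{label} of $X$. For $r\ge1$, the label $c_r(X)$ is the minimum of $c_{r-1}$ over $X$ and its neighbors. We maintain a set $S\subseteq E$ from which nothing is ever removed. Initially and after each operation we apply two rules:
\begin{enumerate}
\item For every class $X$ and every $r\ge1$ with $c_r(X)\ne c_{r-1}(X)$, add to $S$ the first surviving edge, in the order of $E$, that joins $X$ to a class $Y$ with $c_{r-1}(Y)=c_r(X)$.
\item Add to $S$ every surviving edge that joins two classes with no label in common.
\end{enumerate}

\begin{lemma}\label{lem:spanner}
At all times, the two classes of every surviving crossing edge are joined by a path of at most $2R$ surviving edges of $S$. If at most $N$ names are ever incident to a crossing edge, then the expected final size of $S$ is $O(N\log^3m)$. The expected total time is $\tilde O(M)$.
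\end{lemma}

\begin{proof}
\emph{Stretch.} By rule 1 and induction on $r$, each class $X$ is joined to the class containing $c_r(X)$ by at most $r$ surviving edges of $S$. So two classes with a common label are joined by at most $2R$ such edges. Rule 2 covers the other case.

\emph{Edges added by rule 1.} Deletions and splits never decrease the number of hops between the classes of two nodes. Hence $B_r(X)$ only shrinks over time for a fixed name $X$, and so does $B_r([v])$ for a fixed node $v$. These sets do not depend on the random orders. By Lemma~\ref{lem:records}, each label $c_r(X)$ takes $O(\log m)$ values in expectation.

For $c\in V$, let $K(X,r,c)$ be the set of surviving edges $(u,v)$ with $u\in X$ and $c\in B_{r-1}([v])$. This set, too, only shrinks and does not depend on the orders. When $c=c_r(X)\ne c_{r-1}(X)$, it consists exactly of the edges among which rule 1 chooses. Indeed, $c\notin B_{r-1}(X)$ in this case, and a neighbor $Y$ has $B_{r-1}(Y)\subseteq B_r(X)$, so that $c\in B_{r-1}(Y)$ is equivalent to $c_{r-1}(Y)=c$. Now fix the order of $V$ and apply Lemma~\ref{lem:records} to the order of $E$. For each value $c$ taken by $c_r(X)$, the rule picks $O(\log m)$ distinct edges in expectation. In total it adds $O(NR\log^2m)$ edges in expectation.

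\emph{Edges added by rule 2.} Fix a time and an edge joining classes $X$ and $Y$. The $R+1$ sets
\[
B_0(X)\subseteq B_1(Y)\subseteq B_2(X)\subseteq B_3(Y)\subseteq\cdots
\]
form a chain. If $X$ and $Y$ have no common label, consecutive sets have different minima, and so all $R+1$ minima are distinct. By Lemma~\ref{lem:records} this has probability at most $(2M+1)2^{-R}\le1/(9m^2)$. There are at most $3M$ points in time and $M$ edges, so rule 2 adds less than one edge in expectation, and it adds none if $N=0$.

\emph{Running time.} Every class $X$ keeps its nodes in a search tree, which yields $c_0(X)$. For each $r\ge1$ it also keeps its crossing edges in a search tree, keyed first by the label $c_{r-1}$ at the other end and then by the order of $E$. The minimum of this tree and $c_{r-1}(X)$ determine $c_r(X)$ and the edge of rule 1. A deletion removes the entries of one edge. A split scans the renamed nodes and their edges and corrects their entries. We then go through $r=0,\dots,R$ and recompute $c_r(X)$ and the edge of rule 1 for each $X$ whose $r$-th tree or preceding label has changed. Whenever $c_r(X)$ changes, we scan the edges of $X$ and correct their keys in the $(r+1)$-th trees of the neighbors. At the end we test rule 2 on all scanned edges. Initialization is the same, with all names treated as fresh.

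Each scanned node or edge costs $\tilde O(1)$ time. Let the \emph{volume} of a name be the number of its nodes plus the sum of their degrees at the time the name is created. As each node is renamed $O(\log m)$ times, the volumes sum to $O(M\log m)$. A name is scanned when it is created and when one of its labels changes, which happens $O(R\log m)$ times in expectation. So the expected total time is $\tilde O(M)$.
\end{proof}

\section{Fully Dynamic Tree Embedding}

We now combine the two constructions into a reduction from a fully dynamic graph to a smaller one. Iterating this reduction gives the main theorem.

\begin{lemma}\label{lem:layer}
Let $1\le k\le M\le m$, and let $G$ be an initially empty graph with at most $M$ edges that undergoes a fixed sequence of updates. There is an algorithm that maintains a rooted forest $A$ and an initially empty graph $H$, whose nodes are roots of $A$, with the following properties.
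\begin{enumerate}
\item[(a)] The graph $H$ has weights in $[1,\Delta]$ and at most $\min\{m,\sigma k\}$ edges, where $\sigma=\tilde O(L^2)$.
\item[(b)] If $T'$ is a rooted tree embedding of $H$ of height $h$, then $A\cup5T'$ is a rooted tree embedding of $G$ of height at most $h+L$. If $T'$ has expected stretch $s\ge1$ conditioned on each outcome of the random choices of this algorithm, then $A\cup5T'$ has expected stretch $O(sL\log^2m)$.
\item[(c)] Whp, for all $t$, the first $t$ updates to $G$ take time $\tilde O(t\,(M/k)\,L\log n)$ and cause $\tilde O(tL^2\log n)$ updates to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the updates into phases of length $k$. In each phase we sample a fresh hierarchy and maintain the classes and the forest $A$ as in Section~\ref{sec:contraction}. For each $\ell\in\{1,\dots,L\}$ we run the algorithm of Section~\ref{sec:spanner} on the old edges $e$ with $\ell(e)=\ell$, obtaining a set $S_\ell$. Once the hierarchy is fixed, so are the deletions and splits that it receives. A name can be incident to an old crossing edge only if its component has been cut, and a component with $x\ge1$ cuts has $x+1\le2x$ names. So Lemma~\ref{lem:spanner} applies with $N=12kL$.

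If the size of $S_\ell$ or the time spent on it exceeds four times the bound on its expectation, we abandon this attempt. We then empty $S_\ell$ and start again, with fresh random orders, from the current edges and classes. The hierarchy is kept. By Markov's inequality, each attempt lasts until the end of the phase with probability at least $1/2$.

Let $H$ be the subgraph of $\hat G$ formed by the surviving new edges and the surviving crossing edges of $S_1\cup\dots\cup S_L$. After each update to $G$, including any change of phase, we report the changes to $H$ as a sequence of deletions followed by a sequence of insertions. An edge with a renamed endpoint is deleted and inserted again.

(a) Every edge of $H$ comes from a different edge of $G$, and there are at most $k+L\cdot O(kL\log^3m)$ of them.

(b) The first claim is Lemma~\ref{lem:glue}. Let $e=(u,v)$ be a current edge of $G$. We always have $d_H([u],[v])\le2R\,\hw(e)$. This is trivial if $e$ is new or $[u]=[v]$. Otherwise it follows from Lemma~\ref{lem:spanner}, since all edges of $S_{\ell(e)}$ have rounded weight $\hw(e)$. Taking the expectation first over $T'$ and then over the hierarchy, Lemmas~\ref{lem:glue} and~\ref{lem:round} give
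\[
\Ex[d_{A\cup5T'}(u,v)]\le(4+10Rs)\,\Ex[\hw(e)]=O(sL\log^2m)\cdot w(e).
\]

(c) The first phase has no old edges. It takes time $\tilde O(L)$ and causes $O(1)$ updates to $H$ per update. Each later phase takes time $\tilde O(ML)$ for the hierarchy, the classes, and $A$, and its new edges cause $O(k)$ updates to $H$. In addition, each attempt takes time $\tilde O(M)$ and causes $\tilde O(kL)$ updates to $H$, because each edge of $S_\ell$ has its endpoints renamed $O(\log m)$ times. During the first $t$ updates at most $t/k$ of these later phases begin. Conditioned on the hierarchies, their spanner instances are independent tasks, $L$ per phase. By Lemma~\ref{lem:attempts} they need $O((t/k)L\log n)$ attempts whp, for all $t$ simultaneously. Both bounds follow.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $i\ge2$, there is a fully dynamic algorithm that, starting from an empty graph, maintains a rooted tree embedding of height $i\cdot O(\log(nW))$ and expected stretch
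\[
(O(\log n))^{2i-1}(O(\log(nW)))^{i-1}.
\]
With high probability its amortized update time is $m^{1/i+o(1)}(O(\log(nW)))^{3i-2}$. The hidden constants and the $o(1)$ term do not depend on $i$.
\end{theorem}

\begin{proof}
We may assume that $m$ is known. Otherwise we start with $m=4$, and whenever the number of edges exceeds $m$, we double $m$ and restart by inserting the current edges. The re-insertions increase the total number of updates by a constant factor, and the $O(\log n)$ restart times do not depend on any random choice. We may also assume $i\le i_0:=\lceil\sqrt{\log m}\,\rceil$. For larger $i$ the algorithm for $i_0$ meets all bounds, because $m^{1/i_0}=m^{o(1)}$.

Let $G_0$ be the input graph and put $k_j=\lceil m^{1-j/i}\rceil$. For $j=1,\dots,i-1$, \emph{layer} $j$ applies Lemma~\ref{lem:layer} to $G_{j-1}$ with phase length $k_j$ and edge bound $M_{j-1}=\min\{m,\sigma k_{j-1}\}$. It maintains a forest $A_j$ and a graph $G_j$, and by~(a) the latter has at most $M_j$ edges. The layers use independent randomness and disjoint supplies of names, and information flows only from a layer to the next. So once the random choices of the earlier layers are fixed, each layer faces a fixed sequence of updates.

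When an update to $G_0$ has passed through all layers, we compute a new embedding $T_{i-1}$ of $G_{i-1}$ by Theorem~\ref{thm:static}. If this takes more than twice the bound on its expected time, we abort and try again. This conditions on an event of probability at least $1/2$, and so it at most doubles the expected stretch. Define $T_{j-1}=A_j\cup5T_j$ for $j=i-1,\dots,1$. The output $T_0$ is the union of scaled copies of $A_1,\dots,A_{i-1}$ and $T_{i-1}$, all of which are maintained explicitly.

By~(b), applied for $j=i-1,\dots,1$, the forest $T_0$ is a rooted tree embedding of $G_0$. Its height is $(i-1)L+O(L)$, and its expected stretch is
\[
O(\log m)\cdot\bigl(O(L\log^2m)\bigr)^{i-1}=(O(\log n))^{2i-1}L^{i-1}.
\]

For the running time, note that $\log n\le L$ and $M_{j-1}/k_j\le2\sigma m^{1/i}$. By~(c), whp each layer spends amortized time $\tilde O(m^{1/i}L^4)$ per update that it receives, and it passes on $\tilde O(L^3)$ amortized updates. Since $M_{i-1}\le2\sigma m^{1/i}$, Lemma~\ref{lem:attempts} shows that whp the static embeddings take amortized time $\tilde O(M_{i-1}L\log n)=\tilde O(m^{1/i}L^4)$ per update to $G_0$. By a union bound, whp the amortized update time is
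\[
\tilde O(m^{1/i}L^4)\cdot\Bigl(1+\sum_{j=1}^{i-1}\bigl(\tilde O(L^3)\bigr)^{j-1}\Bigr)=m^{1/i}(\log m)^{O(i)}L^{3i-2}.
\]
As $i\le i_0$, we have $(\log m)^{O(i)}=m^{o(1)}$.
\end{proof}

Since $3i-2\le4i-3$, this contains the main theorem of~\cite{FGH21}. The two ends of their trade-off follow by taking $i=2$ and $i=\max\{2,\lceil\sqrt{\log n}\,\rceil\}$.

\begin{corollary}
For edge weights polynomial in $n$, one can maintain a rooted tree embedding with expected stretch $O(\log^4n)$ in amortized update time $m^{1/2+o(1)}\log^4n$, or one of height $O(\log^{3/2}n)$ with expected stretch $n^{o(1)}$ in amortized update time $n^{o(1)}$. Both time bounds hold with high probability.
\end{corollary}

\section{Applications}

Forster, Goranci, and Henzinger~\cite[Section 5]{FGH21} derive two applications from their trade-off. A dynamic distance oracle keeps $O(\log n)$ independent embeddings and returns the smallest tree distance. A dynamic estimate for buy-at-bulk network design routes the demands in the tree, following Awerbuch and Azar~\cite{AA97}. Both derivations use only the height, the stretch, and the update time of the embedding, so they apply to Theorem~\ref{thm:main} unchanged.

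\begin{thebibliography}{99}\small

\bibitem{AA97} B.~Awerbuch and Y.~Azar. Buy-at-bulk network design. In \emph{FOCS}, 1997.

\bibitem{Bartal96} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. In \emph{FOCS}, 1996.

\bibitem{BKS12} S.~Baswana, S.~Khurana, and S.~Sarkar. Fully dynamic randomized algorithms for graph spanners. \emph{ACM Trans. Algorithms}, 8(4), 2012.

\bibitem{BSS22} S.~Bhattacharya, T.~Saranurak, and P.~Sukprasert. Simple dynamic spanners with near-optimal recourse against an adaptive adversary. In \emph{ESA}, 2022. arXiv:2207.04954.

\bibitem{BGS17} G.~E. Blelloch, Y.~Gu, and Y.~Sun. Efficient construction of probabilistic tree embeddings. In \emph{ICALP}, 2017. arXiv:1605.04651.

\bibitem{CZ20} S.~Chechik and T.~Zhang. Dynamic low-stretch spanning trees in subpolynomial time. In \emph{SODA}, 2020.

\bibitem{CGHPS20} L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak. Fast dynamic cuts, distances and effective resistances via vertex sparsifiers. In \emph{FOCS}, 2020. arXiv:2005.02368.

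\bibitem{CKLPPS22} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022. arXiv:2203.00671.

\bibitem{Cohen97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem{EN19} M.~Elkin and O.~Neiman. Efficient algorithms for constructing very sparse spanners and emulators. \emph{ACM Trans. Algorithms}, 15(1), 2019.

\bibitem{ES81} S.~Even and Y.~Shiloach. An on-line edge-deletion problem. \emph{J. ACM}, 28(1), 1981.

\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{FG19} S.~Forster and G.~Goranci. Dynamic low-stretch trees via dynamic low-diameter decompositions. In \emph{STOC}, 2019. arXiv:1804.04928.

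\bibitem{FGH21} S.~Forster, G.~Goranci, and M.~Henzinger. Dynamic maintenance of low-stretch probabilistic tree embeddings with applications. In \emph{SODA}, 2021. arXiv:2004.10319.

\bibitem{GHKMZ26} G.~Goranci, M.~Henzinger, P.~Kiss, A.~Momeni, and G.~Z\"ocklein. Dynamic hierarchical $j$-tree decomposition and its applications. arXiv:2601.09139, 2026.

\bibitem{HKN18} M.~Henzinger, S.~Krinninger, and D.~Nanongkai. Decremental single-source shortest paths on undirected graphs in near-linear total update time. \emph{J. ACM}, 65(6), 2018.

\bibitem{KMP24} R.~Kyng, S.~Meierhans, and M.~Probst Gutenberg. A dynamic shortest paths toolbox: Low-congestion vertex sparsifiers and their applications. In \emph{STOC}, 2024. arXiv:2311.06402.

\bibitem{KMZ24} R.~Kyng, S.~Meierhans, and G.~Z\"ocklein. Bootstrapping dynamic APSP via sparsification. arXiv:2408.11375, 2024.

\bibitem{Madry10} A.~Madry. Fast approximation algorithms for cut-based problems in undirected graphs. In \emph{FOCS}, 2010.

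\bibitem{MS09} M.~Mendel and C.~Schwob. Fast C-K-R partitions of sparse graphs. \emph{Chicago J. Theor. Comput. Sci.}, 2009.

\bibitem{MPVX15} G.~L. Miller, R.~Peng, A.~Vladu, and S.~C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.

\end{thebibliography}

\end{document}
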